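# Fermat's Last Theorem and diagonal restrictions over real quadratic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the exponent in the Fermat equation $x^p+y^p=z^p$ over three infinite families of real quadratic fields $\mathbb{Q}(\sqrt d)$. For these fields there are no non-trivial solutions once $p>d^2/2$, and in one family $p>d^{3/2}/2$ suffices. The usual elimination of newforms gives a bound exponential in $d^{3/2}$. We instead restrict a Hilbert newform to the diagonal, where it vanishes to second order, and obtain two linear relations among its Hecke eigenvalues. The Frey curve violates one of them modulo 4. No newforms are computed.

## 1. Introduction

Let $K=\mathbb{Q}(\sqrt d)$ be a real quadratic field. One expects that for $n\ge 4$ the equation
$$x^n+y^n=z^n,\qquad x,y,z\in K,$$
has no *non-trivial* solution, meaning none with $xyz\neq0$. This was proved for $d=2$ by Jarvis and Meekin [8], for $3\le d\le 23$ with $d\ne5,17$ by Freitas and Siksek [7], and for most $d\le 97$ by Michaud-Jacobs [9]. These proofs treat one field at a time and depend on computations with Hilbert newforms. In [9] the spaces involved already reach dimension $8960$.

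For infinite families of fields, the known results are asymptotic: there are no non-trivial solutions with prime exponent $p>B_K$. Freitas and Siksek [6] proved this for five sixths of real quadratic fields, and Freitas and Kraus [3] for a set of density one. The constant $B_K$ comes from norms of expressions in Hecke eigenvalues. Without computing the newforms, this gives an estimate exponential in the dimension of the space, and that dimension has order at least $d^{3/2}$.

Our main result replaces this constant by a small explicit one.

**Theorem 1.** *Let $q$ be a prime, and let $d$ and $B(d)$ be as in one of the following cases.*

| Case | $q$ | $d$ | $B(d)$ |
|---|---|---|---|
| (A) | $q\equiv3 \pmod 8$ | $q$ | $d^2/2$ |
| (B) | $q\equiv3 \pmod 8$ | $2q$ | $d^2/4$ |
| (C) | $q\equiv5 \pmod 8$ | $2q$ | $d^{3/2}/2$ |

*Then $x^p+y^p=z^p$ has no non-trivial solutions in $\mathbb{Q}(\sqrt d)$ for any prime $p>B(d)$.*

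This falls short of the two main goals in the subject: Fermat's Last Theorem for all $n\geq4$ over infinitely many real quadratic fields, and the asymptotic statement over all of them. The asymptotic statement for the fields of Theorem 1 is already in [6]. Our contribution is the size of the bound and the method.

The proof rests on an identity that holds whenever $2$ ramifies in $K$. Let $d\equiv2,3\pmod4$ be squarefree and let $\mathfrak p$ be the prime above $2$. Put
$$\mathcal X=\{x\in\mathbb Z:\ x^2<d,\ x\equiv d \pmod 2\}.$$
For $x\in\mathcal X$ we have $d-x^2\equiv2\pmod4$. Hence $(x+\sqrt d)=\mathfrak p\,\mathfrak a_x$, where the ideal $\mathfrak a_x$ has odd norm $m_x=(d-x^2)/2$.

**Theorem 2.** *Let $\mathfrak f$ be a Hilbert newform over $K$ of parallel weight $2$, trivial character and level a power of $\mathfrak p$, with Hecke eigenvalues $a(\mathfrak a)$. Suppose that its local component at $\mathfrak p$ is $\mathrm{St}\otimes\chi$, where $\chi:K_{\mathfrak p}^\times\to\{\pm1\}$ is any character. Then*
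$$\sum_{x\in\mathcal X}\chi(x+\sqrt d)\,a(\mathfrak a_x)=0\qquad\text{and}\qquad\sum_{x\in\mathcal X}x\,\chi(x+\sqrt d)\,a(\mathfrak a_x)=0 .$$

These relations have small rational integer coefficients. We can therefore reduce them modulo a prime above $p$ without taking a norm from the Hecke eigenfield, which is the source of the saving.

Restriction to the diagonal is the device by which Siegel [13] evaluated $\zeta_K(-1)$ from Eisenstein series. Differentiating before restricting is due to Cohen [2]. The congruence between a Frey curve and an Eisenstein series at $2$ has been exploited on the Galois side by Freitas, Kraus and Siksek [4], and again in [3]. Here we use it to show that one explicit integer is non-zero.

Section 2 introduces the Frey curve, and Section 3 proves irreducibility. Section 4 proves Theorem 2, and Section 5 deduces Theorem 1. Section 6 gives examples and discusses the exponents that remain.

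## 2. The Frey Curve

The fields with $d=3,6,10$ are covered for all $n\geq 4$ by [7]. In Sections 2, 3 and 5 we therefore take $d$ as in Theorem 1 with $q\ge11$. Then $B(d)>\max(37,d)$. We suppose that
$$a^p+b^p+c^p=0,\qquad a,b,c\in K^\times,\qquad p>\max(37,d)\ \text{prime}.$$
In particular $p$ is unramified in $K$.

**Lemma 2.1.** *The class of $\mathfrak p$ generates $\mathrm{Cl}(K)/\mathrm{Cl}(K)^2$.*

*Proof.* By genus theory, this quotient is the Galois group over $K$ of the maximal real subfield of the genus field. In cases (A) and (B) the genus field is $K(\sqrt{-q})$, so the quotient is trivial. In case (C) the genus field is $K(\sqrt q)$. The prime $\mathfrak p$ is inert in it, because $q\equiv5\pmod 8$ and $\mathfrak p$ has residue field $\mathbb F_2$. ∎

We may thus choose $\gamma\in K^\times$ so that
$$A=\gamma a^p,\qquad B=\gamma b^p,\qquad C=\gamma c^p$$
generate a fractional ideal of even valuation at every prime other than $\mathfrak p$. The Frey curve is
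$$E:\ Y^2=X(X-A)(X+B).$$
It has $c_4=16(A^2+AB+B^2)$, $\Delta=16(ABC)^2$ and $j=c_4^3/\Delta$. Write $\Delta_{\mathfrak q}$ for its minimal discriminant at $\mathfrak q$.

**Lemma 2.2.** *At each $\mathfrak q\ne\mathfrak p$ the curve $E$ is semistable and $p\mid v_{\mathfrak q}(\Delta_{\mathfrak q})$. Moreover $v_{\mathfrak p}(j)$ is negative and prime to $p$.*

*Proof.* Let $\mathfrak q\neq\mathfrak p$. Dividing $A,B,C$ by an even power of a uniformiser does not change $E$ over $K_{\mathfrak q}$. We may therefore assume that two of them are units and the third has valuation $pk$, with $k\geq0$. If $k=0$ the reduction is good. Otherwise $c_4$ is a unit, the reduction is multiplicative, and $v_{\mathfrak q}(\Delta_{\mathfrak q})=2pk$.

The $j$-invariant is unchanged by any scaling, so we can normalise in the same way at $\mathfrak p$. Now $k\ge1$, since three units cannot sum to zero modulo $\mathfrak p$. Hence $v_{\mathfrak p}(j)=16-2pk$. ∎

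Elliptic curves over real quadratic fields are modular [5]. The level-lowering theorems of Fujiwara, Jarvis and Rajaei, as assembled in [6, Theorem 7], therefore give the following.

**Theorem 2.3 (Level-lowering).** *Let $E/K$ be semistable at each $\mathfrak q\ne\mathfrak p$, with $p\mid v_{\mathfrak q}(\Delta_{\mathfrak q})$. Suppose that $\overline\rho_{E,p}$ is irreducible. Then $\overline\rho_{E,p}\sim\overline\rho_{\mathfrak f,\varpi}$ for a Hilbert newform $\mathfrak f$ of parallel weight $2$, trivial character and level a power of $\mathfrak p$, and a prime $\varpi\mid p$ of its Hecke eigenfield.*

**Lemma 2.4.** *For the Frey curve, the local component of such an $\mathfrak f$ at $\mathfrak p$ is $\mathrm{St}\otimes\chi$ with $\chi^2=1$.*

*Proof.* By Lemma 2.2 and the theory of the Tate curve, $p$ divides the order of $\overline\rho_{E,p}(I_{\mathfrak p})$.

Suppose that the local component is not a twist of Steinberg. By local–global compatibility [1, 14], the group $H=\rho_{\mathfrak f,\varpi}(I_{\mathfrak p})$ is finite, and it lies in $\mathrm{SL}_2$. There are two possibilities.

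- The associated Weil representation is reducible or induced. Then a subgroup of index at most $2$ in $I_{\mathfrak p}$ acts through characters of the unit group of a $2$-adic field with residue field $\mathbb F_2$ or $\mathbb F_4$.
- It is primitive. Then its projective image is $A_4$ or $S_4$.

In both cases the order of $H$ has no prime factor other than $2$ and $3$. This is a contradiction, so the component is $\mathrm{St}\otimes\chi$. Its central character $\chi^2$ is trivial. ∎

## 3. Irreducibility

We use the following result, which builds on work of Najman and Ţurcaş.

**Theorem 3.1 (Michaud-Jacobs [9, Theorem 4(i)]).** *Let $p>19$, $p\ne37$, be prime, and let $E'$ be an elliptic curve over a quadratic field. Let $q>5$, $q\ne p$, be a prime that does not split in this field. If $E'$ has multiplicative reduction at the prime above $q$, then $\overline\rho_{E',p}$ is irreducible.*

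The rest is the standard analysis of isogeny characters, as in [10] and [7].

**Proposition 3.2.** *For the Frey curve, $\overline\rho_{E,p}$ is irreducible.*

*Proof.* Suppose not. Let $\theta,\theta':G_K\to\mathbb F_p^\times$ be the diagonal characters, so that $\theta\theta'$ is the cyclotomic character $\omega$.

By Lemma 2.2 both characters are unramified away from $2p$. On a decomposition group at $\mathfrak p$, the Tate curve gives $\{\theta^2,\theta'^2\}=\{1,\omega^2\}$. Hence $\theta^2$ is unramified away from $p$. Viewing it as a character of ideals prime to $p$, we have
$$\theta^2(\mathfrak p)\in\{1,4\}.$$

Let $\mathfrak P\mid p$. The reduction at $\mathfrak P$ is not supersingular, since $p$ is unramified and $\overline\rho_{E,p}$ is reducible. So $\theta|_{I_{\mathfrak P}}=\omega^{s_{\mathfrak P}}$ with $s_{\mathfrak P}\in\{0,1\}$ [12, §§1.11–1.12]. The character $\theta^2$ is trivial at the real places. Class field theory therefore gives, for $\alpha\in K^\times$ prime to $p$,
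$$\theta^2((\alpha))\equiv\prod_{\mathfrak P\mid p}\mathrm{Norm}_{K_{\mathfrak P}/\mathbb Q_p}(\alpha)^{2s_{\mathfrak P}}\pmod p. \tag{1}$$

Put $s=\sum_{\mathfrak P} s_{\mathfrak P}[K_{\mathfrak P}:\mathbb Q_p]$. Exchanging $\theta$ and $\theta'$ replaces $s$ by $2-s$, so we may assume $s\le1$. Taking $\alpha=2$ in (1) gives $\theta^2(\mathfrak p)^2\equiv4^s \pmod p$. The left side is $1$ or $16$, and $p>5$. This forces $s=0$ and $\theta^2(\mathfrak p)=1$.

Let $\mathfrak q$ be the prime above $q$. The ideal $(\sqrt d)$ is $\mathfrak q$ or $\mathfrak p\mathfrak q$, so (1) gives $\theta(\mathrm{Frob}_{\mathfrak q})=\pm1$. By Theorem 3.1 and Lemma 2.2, $E$ has good reduction at $\mathfrak q$. Therefore $p$ divides one of the integers $q+1\pm a_{\mathfrak q}(E)$. Both are positive and at most $(\sqrt q+1)^2$. Both are divisible by $4$, since $E$ has full $2$-torsion and $q$ is odd. Thus $p\le(\sqrt q+1)^2/4<d$, a contradiction. ∎

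## 4. Hilbert Newforms and the Diagonal

Here $d\equiv2,3\pmod4$ is any positive squarefree integer. The level of $\mathfrak f$ may be a high power of $\mathfrak p$ when $\chi$ is ramified. However, twisting by $\chi\circ\det$ does not affect the action of $\mathrm{SL}_2$, so we can find a vector fixed by $\Gamma_0(2)$.

*Proof of Theorem 2.* Let $\pi=\otimes\pi_v$ be the cuspidal automorphic representation generated by $\mathfrak f$. Let $\psi$ be the character of $\mathbb A_K/K$ equal to $e^{2\pi i(u_1+u_2)}$ at infinity. The different of $K$ is generated by $\delta=2\sqrt d$. Write $h(y)=\mathrm{diag}(y,1)$.

We choose a vector $W_v$ in each local $\psi_v$-Whittaker model. The formulas used are standard; see [11] for the finite places.

- At a real place, take the holomorphic vector of weight $2$. It has $W_v(h(y))=ye^{-2\pi y}$ for $y>0$, and $W_v(h(y))=0$ for $y<0$.
- At $\mathfrak q\ne\mathfrak p$, take the vector fixed by $\mathrm{GL}_2(\mathcal O_{\mathfrak q})$. With $k=v_{\mathfrak q}(\delta y)$, it has $W_{\mathfrak q}(h(y))=|\delta y|_{\mathfrak q}\,a(\mathfrak q^k)$ for $k\geq0$, and $W_{\mathfrak q}(h(y))=0$ for $k<0$.
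- At $\mathfrak p$, let $W^0$ be the Iwahori-fixed vector of $\mathrm{St}$. It has $W^0(h(y))=|\delta y|_{\mathfrak p}$ for $\delta y\in\mathcal O_{\mathfrak p}$, and $W^0(h(y))=0$ otherwise. For a uniformiser $\tau$, set
$$W_{\mathfrak p}(g)=\chi(\det g)\,W^0(g\,h(\tau^{-1})).$$

The function $W_{\mathfrak p}$ lies in the Whittaker model of $\mathrm{St}\otimes\chi$. Up to a non-zero constant, $W_{\mathfrak p}(h(y))$ equals $\chi(\delta y)|\delta y|_{\mathfrak p}$ for $\delta y\in\mathfrak p\mathcal O_{\mathfrak p}$, and it vanishes otherwise. It is fixed by every element of $\mathrm{SL}_2(\mathcal O_{\mathfrak p})$ whose lower left entry lies in $\mathfrak p^2=(2)$.

Put $W=\prod_v W_v$. Then $\varphi(g)=\sum_{\nu\in K^\times}W(h(\nu)g)$ is a cusp form in $\pi$. By the product formula, the corresponding holomorphic function on $\mathcal H^2$ is a non-zero constant times
$$F(z_1,z_2)=\sum_{\substack{\nu\in\delta^{-1}\mathfrak p\\ \nu\gg0}}\chi(\delta\nu)\,a\big((\delta\nu)_{\mathrm{odd}}\big)\,e^{2\pi i(\nu z_1+\nu'z_2)} .$$
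Here $\nu'$ is the conjugate of $\nu$, and $(\delta\nu)_{\mathrm{odd}}$ is the prime-to-$\mathfrak p$ part of the ideal $(\delta\nu)$. By our choice of local vectors, $F$ is a Hilbert cusp form of weight $(2,2)$ on $\Gamma_0(2\mathcal O_K)\subset\mathrm{SL}_2(\mathcal O_K)$.

Define
$$g_0(z)=F(z,z),\qquad g_1(z)=\Big(\frac{\partial F}{\partial z_1}-\frac{\partial F}{\partial z_2}\Big)(z,z).$$
Let $M\in\Gamma_0(2)\subset\mathrm{SL}_2(\mathbb Z)$ have bottom row $(r,s)$. Then
$$F(Mz_1,Mz_2)=(rz_1+s)^2(rz_2+s)^2F(z_1,z_2).$$
Setting $z_1=z_2$ shows that $g_0$ has weight $4$. Now apply $\partial/\partial z_1-\partial/\partial z_2$ before setting $z_1=z_2$. The two derivatives of the automorphy factor cancel, so $g_1$ has weight $6$.

The same calculation shows that both operations commute with the action of all of $\mathrm{SL}_2(\mathbb Z)$. Each translate of $F$ has a Fourier expansion supported on totally positive elements. Hence $g_0$ and $g_1$ are cusp forms for $\Gamma_0(2)$.

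This group has index $3$ and two cusps. By the valence formula it has no non-zero cusp forms of weight less than $8$. Therefore $g_0=g_1=0$.

Finally, take the coefficient of $e^{2\pi iz}$ in each. The elements of $\delta^{-1}\mathcal O_K$ of trace $1$ are $\nu=(x+\sqrt d)/\delta$ with $x\in\mathbb Z$. Such a $\nu$ is totally positive and lies in $\delta^{-1}\mathfrak p$ exactly when $x\in\mathcal X$. Since $\nu-\nu'=x/\sqrt d$, we obtain the two stated relations. ∎

## 5. Bounding the Exponent

We return to the Frey curve. Proposition 3.2, Theorem 2.3 and Lemma 2.4 provide a newform $\mathfrak f$ to which Theorem 2 applies.

### 5.1. Two Multiples of $p$

For a prime $\mathfrak q\ne\mathfrak p$ of norm $n_{\mathfrak q}$, define
$$t(\mathfrak q)=\begin{cases}a_{\mathfrak q}(E)&\text{for good reduction},\\ n_{\mathfrak q}+1&\text{for split multiplicative reduction},\\ -(n_{\mathfrak q}+1)&\text{for non-split multiplicative reduction}.\end{cases}$$
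Extend $t$ multiplicatively to ideals of odd norm, using $t(\mathcal O_K)=1$ and the Hecke recursion
$$t(\mathfrak q^{k+1})=t(\mathfrak q)t(\mathfrak q^k)-n_{\mathfrak q}t(\mathfrak q^{k-1}).$$
Write $\sigma(m)$ for the sum of the positive divisors of $m$.

**Lemma 5.1.** *For each $x\in\mathcal X$:*

1. $t(\mathfrak a_x)\equiv a(\mathfrak a_x)\pmod\varpi$;
2. $t(\mathfrak a_x)\equiv\sigma(m_x)\pmod4$;
3. $|t(\mathfrak a_x)|\le\sigma(m_x)$.

*Proof.* For $\mathfrak q\nmid2p$, both $t(\mathfrak q)$ and $a(\mathfrak q)$ reduce to the trace of $\overline\rho_{E,p}(\mathrm{Frob}_{\mathfrak q})$. Both functions satisfy the same recursion, and $m_x<p$. This gives (1).

The ring $\mathcal O_K/\mathfrak a_x$ is isomorphic to $\mathbb Z/m_x\mathbb Z$. It follows that
$$\sigma(m_x)=\prod_{\mathfrak q^k\|\mathfrak a_x}(1+n_{\mathfrak q}+\dots+n_{\mathfrak q}^k),$$
so we can prove (2) and (3) one prime power at a time.

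We have $t(\mathfrak q)\equiv n_{\mathfrak q}+1\pmod4$. For good reduction this holds because $E$ has full $2$-torsion. For multiplicative reduction it holds because $n_{\mathfrak q}+1$ is even. The sequence $1+n_{\mathfrak q}+\dots+n_{\mathfrak q}^k$ satisfies the recursion with $n_{\mathfrak q}+1$ in place of $t(\mathfrak q)$, and (2) follows.

For multiplicative reduction, $|t(\mathfrak q^k)|=1+n_{\mathfrak q}+\dots+n_{\mathfrak q}^k$. For good reduction, the Hasse bound gives $|t(\mathfrak q^k)|\le(k+1)n_{\mathfrak q}^{k/2}$, which is no larger by the AM–GM inequality. This gives (3). ∎

Put $\epsilon_x=\chi(x+\sqrt d)\in\{\pm1\}$. Put $w_x=x$ in case (A), and $w_x=x/2$ in cases (B) and (C). Define the rational integers
$$S_0=\sum_{x\in\mathcal X}\epsilon_x\,t(\mathfrak a_x),\qquad S_1=\sum_{x\in\mathcal X}w_x\,\epsilon_x\,t(\mathfrak a_x).$$
Theorem 2 and Lemma 5.1(1) show that
$$p\mid S_0\qquad\text{and}\qquad p\mid S_1. \tag{2}$$

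### 5.2. Non-vanishing

**Lemma 5.2.** *At least one of $S_0,S_1$ is congruent to $2$ modulo $4$. In case (C), $S_0\equiv2\pmod4$.*

*Proof.* By Lemma 5.1(2) we may replace $t(\mathfrak a_x)$ by $\sigma(m_x)$. Since $m_x=m_{-x}$, a pair $\pm x$ with $x>0$ contributes
$$(\epsilon_x+\epsilon_{-x})\,\sigma(m_x)\ \text{ to } S_0,\qquad w_x(\epsilon_x-\epsilon_{-x})\,\sigma(m_x)\ \text{ to } S_1.$$
As $m_x$ is odd, $\sigma(m_x)$ is even unless $m_x$ is a square. So both contributions vanish modulo $4$ unless $m_x=y^2$. This condition reads $q=w_x^2+2y^2$ in case (A), and $q=y^2+2w_x^2$ in cases (B) and (C).

In cases (B) and (C) there is also the term $x=0$. It contributes $\pm\sigma(q)=\pm(q+1)$ to $S_0$ and nothing to $S_1$.

In case (C), $-2$ is not a square modulo $q$, so no pair contributes. Hence $S_0\equiv q+1\equiv2\pmod4$.

In cases (A) and (B), $q+1\equiv0\pmod4$. The prime $q$ splits in the principal ideal domain $\mathbb Z[\sqrt{-2}]$, whose units are $\pm1$. So $q=u^2+2v^2$ for exactly one pair of positive integers $u,v$. Both are odd, because $q\equiv3\pmod8$. Thus exactly one pair $\pm x$ contributes, and for it both $w_x$ and $\sigma(m_x)$ are odd. If $\epsilon_x=\epsilon_{-x}$ then $S_0\equiv2\pmod4$. Otherwise $S_1\equiv2\pmod4$. ∎

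An odd prime dividing an integer $S\equiv2\pmod 4$ is at most $|S|/2$. Also $|w_x|\geq 1$ for $x\ne0$. Combining (2) with Lemmas 5.1(3) and 5.2 gives the following sharper form of our result.

**Proposition 5.3.** *Let $d$ be as in Theorem 1 with $q\ge11$, and put*
$$T_0=\tfrac12\sum_{x\in\mathcal X}\sigma(m_x),\qquad T_1=\tfrac12\sum_{x\in\mathcal X}|w_x|\,\sigma(m_x).$$
*If the Fermat equation with prime exponent $p$ has a non-trivial solution in $K$, then $p\le\max(37,d,T_0,T_1)$. In case (C), $T_1$ may be omitted.*

*Proof of Theorem 1.* Siegel's formula [13, 15], for the discriminant $4d$, states that
$$\sum_{x\in\mathbb Z,\ x^2<d}\sigma(d-x^2)=60\,\zeta_K(-1).$$
For $x\in\mathcal X$ we have $\sigma(d-x^2)=3\sigma(m_x)$. Hence $T_0\le10\,\zeta_K(-1)$.

Since $2$ ramifies in $K$, comparing Euler products gives $\zeta_K(2)\le\frac34\zeta(2)^2=\pi^4/48$. By the functional equation,
$$\zeta_K(-1)=\frac{(4d)^{3/2}}{4\pi^4}\,\zeta_K(2)\le\frac{d^{3/2}}{24}.$$
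Therefore $T_0\le\frac5{12}d^{3/2}$.

In case (A) we have $|w_x|<\sqrt d$, so $T_1\le\frac5{12}d^2$. In case (B) we have $|w_x|<\sqrt d/2$, so $T_1\le\frac5{24}d^2$. In every case the bound of Proposition 5.3 is less than $B(d)$. ∎

## 6. Remaining Cases

The bound in Proposition 5.3 can be evaluated by hand.

**Example 6.1.** Let $d=106$, which is in case (C). For $w_x=0,1,\dots,5$ we have $m_x=53,51,45,35,21,3$, with divisor sums $54,72,78,48,32,4$. So $T_0=261$, and there are no non-trivial solutions over $\mathbb Q(\sqrt{106})$ with $p>261$.

**Example 6.2.** Let $d=163$, which is in case (A). For $x=1,3,\dots,11$ the divisor sums are $121,96,96,80,42,32$. So $T_0=467$ and $T_1=2179$, and there are no non-trivial solutions over $\mathbb Q(\sqrt{163})$ with $p>2179$.

The argument does not exclude exponents below the bound, since $S_0$ and $S_1$ may then be non-zero multiples of $p$. To illustrate this, take all signs positive and $t(\mathfrak q)=n_{\mathfrak q}+1$, the eigenvalues of an Eisenstein series. Then $S_1=0$, and for $d=34,55,86$ we find
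$$S_0=4\cdot23,\qquad 8\cdot23,\qquad 10\cdot31$$
respectively. These give the pairs $(d,p)=(34,23),(55,23),(86,31)$, which are precisely the exceptions in [9, Theorem 2] for which $2$ ramifies.
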